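\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the endpoint estimates]{A short proof of the endpoint estimates for one-dimensional oscillatory integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the operator
$$
T_\lambda f(x)=\int_{-\infty}^{\infty}e^{i\lambda S(x,y)}\chi(x,y)f(y)\,dy
$$
with a real analytic phase $S$. Xiao proved that its decay rates on $L^p(\R)$, endpoints included, are determined by the reduced Newton polygon of $S$. We give a short proof of this theorem that needs no resolution algorithm, damped operators or Hardy spaces. It rests on a single estimate for curved trapezoids, which follows from two integrations by parts, a weak-type Bessel inequality and the maximal theorem.
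\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By van der Corput's lemma, if a real function $u$ satisfies $|u^{(k)}|\ge1$ on an interval $I$ for some $k\ge 2$, then $\int_I e^{i\lambda u}=O(|\lambda|^{-1/k})$. This paper concerns the counterpart of that lemma for the operator
\begin{equation}\label{op}
T_\lambda f(x)=\int_{-\infty}^{\infty}e^{i\lambda S(x,y)}\chi(x,y)f(y)\,dy .
\end{equation}
Here $|\lambda|\geq 1$, $\chi\in C_0^\infty(\R^2)$, and $S$ is real-valued and analytic near $\supp\chi$. We write $\|T_\lambda\|_p$ for the operator norm on $L^p(\R)$ and $p'$ for the exponent dual to $p$. The two theorems below are due to Xiao \cite{X17}. The first is global.

\begin{theorem}\label{global}
Let $k,l\ge1$ be integers. If $\partial_x^k\partial_y^lS$ has no zero on $\supp\chi$, then
$$
\|T_\lambda\|_{\frac{k+l}{k}}\le C|\lambda|^{-\frac1{k+l}}
$$
with $C$ independent of $\lambda$.
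\end{theorem}

For the local version, fix a point $(x_0,y_0)$ and expand
$$
S(x,y)=\sum_{i,j\ge0}c_{ij}(x-x_0)^i(y-y_0)^j .
$$
The \emph{reduced Newton polygon} $\mathcal N^*(S)$ is the convex hull of the quadrants $[i,\infty)\times[j,\infty)$ with $i,j\ge1$ and $c_{ij}\neq0$. Its boundary is the \emph{reduced Newton diagram} $\mathcal D^*(S)$. Let $T_0$ be the operator \eqref{op} with a cut-off $\phi\in C_0^\infty(U)$, where $U$ is a sufficiently small neighborhood of $(x_0,y_0)$ depending only on $S$.

\begin{theorem}\label{local}
Let $1\le p\le\infty$ and $\alpha>0$. If $(\frac1{p\alpha},\frac1{p'\alpha})\in\mathcal N^*(S)$, then
$$
\|T_0\|_p\le C|\lambda|^{-\alpha}.
$$
When $\phi(x_0,y_0)\ne0$, the converse also holds, and the exponent $\alpha$ is best possible if and only if $(\frac1{p\alpha},\frac1{p'\alpha})\in\mathcal D^*(S)$.
\end{theorem}

Under the hypothesis of Theorem \ref{global}, $(k,l)$ belongs to the reduced Newton polygon at every point of $\supp\chi$. So Theorem \ref{global} follows from Theorem \ref{local} by a partition of unity, and we prove only the latter.

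The nondegenerate case goes back to H\"ormander \cite{H73}, and the case $p=2$ to Phong and Stein \cite{PS97}. Yang \cite{Y05} proved the necessary condition and the estimates away from the endpoints. For polynomial phases, Phong, Stein and Sturm \cite{PSS01} obtained uniform endpoint bounds with a logarithmic loss. Loss-free bounds for homogeneous and weighted homogeneous polynomials are in \cite{Y04,SY17,S18}.

We know of two earlier proofs of the full theorem. Xiao's uses an iterative resolution of singularities and then separates three cases. The hardest is settled by interpolating the damped $L^2$ estimates of \cite{PS98} with an estimate on a Hardy space adapted to the phase. The second proof, by Shi, Xu and Yan \cite{SXY19}, sorts the Puiseux roots of $S''_{xy}$ into clusters and proves sharp $L^2$ bounds for associated damped operators. These are interpolated with $L^1$, weak $L^1$ and Hardy space bounds.

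The proof given here replaces all of this by one estimate, Proposition \ref{key}. The Puiseux factorization serves only to supply finitely many monotone curves. The exponents and multiplicities of the roots, and their orders of contact, play no role. Apart from this factorization, we quote only H\"ormander's theorem, the Hardy--Littlewood maximal theorem, and the Marcinkiewicz and Riesz--Thorin theorems.

Several ingredients are borrowed. Curved trapezoids, the factorization of $S''_{xy}$ and kernel bounds like Lemma \ref{kernel} come from \cite{PS97,PS98,PSS01}. Lemma \ref{lift} is the classical argument for Paley's inequality \cite{Z}, already used for this problem in \cite{SY17,X17,SXY19}. The passage from the vertices to the whole polygon, and the examples for sharpness, are as in \cite{X17}. Lemma \ref{sum} is a form of Hedberg's trick \cite{H72}. The $TT^*$ argument on a level set in Lemma \ref{bessel} is modeled on the size lemma of Lacey and Thiele \cite{LT00}, and its localization by a maximal function resembles the Carleson embeddings of \cite{DT15}. A different way of summing dyadic pieces at an endpoint, through the sharp function, appears in \cite{PRS11}. What appears to be new is Proposition \ref{key} with its proof, and the observation that it covers every degenerate vertex.

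Section \ref{strategy} states Proposition \ref{key}. Sections \ref{lemmata} and \ref{trapezoids} contain preliminaries. In Section \ref{reduction} we deduce Theorem \ref{local} from the proposition, which is proved in Section \ref{main}.

\section{Strategy of the proof}\label{strategy}

A \emph{curved trapezoid} is a bounded set
$$
\Omega=\{(x,y):x\in I,\ a(x)<y<b(x)\},
$$
where $I$ is an open interval and $a<b$ are continuous monotone functions on $I$. Constant functions are allowed, and $a$ and $b$ need not be monotone in the same direction. The vertical distance to the boundary is
$$
d=d(x,y)=\min\{y-a(x),\,b(x)-y\}.
$$

\begin{proposition}\label{key}
Let $l\ge2$. Let $\Phi$ be real and smooth on a curved trapezoid $\Omega$, and let $\chi$ be continuous on $\Omega$ and smooth in $y$. Suppose that on $\Omega$, for $j=0,1,2$,
\begin{equation}\label{hyp}
|\Phi''_{xy}|\ge K^{-1}d^{\,l-1},\qquad
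|\partial_y^j\Phi''_{xy}|\le Kd^{-j}|\Phi''_{xy}|,\qquad
|\partial_y^j\chi|\le Kd^{-j}.
\end{equation}
Then the operator
$$
Tf(x)=\int_{a(x)}^{b(x)}e^{i\Phi(x,y)}\chi(x,y)f(y)\,dy
$$
satisfies $\|Tf\|_{L^{l+1}(I)}\le C\|f\|_{l+1}$, where $C$ depends only on $l$ and $K$.
\end{proposition}

No upper bound on $\Phi''_{xy}$ is assumed, and $\chi$ need not vanish on the boundary of $\Omega$. The proposition therefore tolerates sharp truncation along monotone curves, and this makes the reduction short. For a vertex $(k,l)$ with $k,l\geq2$, we cut the plane along $|y|=|x|^m$ for a suitable $m$. On one side, the substitution $u=|\lambda|x^k$ produces finitely many operators satisfying \eqref{hyp}. On the other side, the same happens with $x$ and $y$ exchanged. If $k=1$ or $l=1$, no cut is needed.

To see the difficulty in the proposition, take the model $\Phi''_{xy}=(y-x)^{l-1}$ and split $T$ into pieces on which $d\sim\rho$. A piece has norm $O(\rho^{-(l-1)/2})$ on $L^2$ and $O(\rho)$ on $L^\infty$. This gives $O(1)$ on $L^{l+1}$, with no decay in $\rho$. We sum the pieces by means of two facts.
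\begin{enumerate}
\item The pieces jointly satisfy a \emph{weak-type} $L^2$ inequality. Its proof needs only a crude bound for the interaction of two scales.
\item The sum of the pieces is controlled pointwise by an $\ell^q$ sum, weighted by local averages of $f$, for any $q<l+1$.
\end{enumerate}
Since $l+1>2$, we can take $q>2$, and then the weak-type inequality suffices.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\lambda$ and $f$. In Section \ref{main}, $C$ depends only on $l$ and $K$. The letters $\rho$ and $\rho'$ range over the dyadic numbers $2^n$, $n\in\mathbb Z$.

\section{Preliminary: analytic lemmata}\label{lemmata}

We use H\"ormander's theorem \cite{H73} only for the vertex $(1,1)$.

\begin{lemma}\label{hor}
If $S''_{xy}$ has no zero on $\supp\chi$, then $\|T_\lambda\|_2\lesssim|\lambda|^{-1/2}$.
\end{lemma}

The next lemma passes from $(1,l)$ to $(k,l)$.

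\begin{lemma}\label{lift}
Let $k,l\ge1$ and $p=\frac{k+l}k$. If a linear operator $H$ is bounded from $L^1(\R)$ to $L^\infty(0,\infty)$ and from $L^{l+1}(\R)$ to $L^{l+1}(0,\infty)$, then
$$
\int_0^\infty|Hf(u)|^p\,u^{\frac1k-1}\,du\le C\|f\|_p^p,
$$
where $C$ depends only on $k$, $l$ and the two bounds.
\end{lemma}

\begin{proof}
Give $(0,\infty)$ the measure $u^{-1-1/l}du$ and put $Gf(u)=u^{1/l}Hf(u)$. The second hypothesis says that $G$ is of strong type $(l+1,l+1)$. By the first, $|Gf(u)|>t$ forces $u\gtrsim(t/\|f\|_1)^l$, and such $u$ form a set of measure $\lesssim\|f\|_1/t$. So $G$ is of weak type $(1,1)$. As $1<p\le l+1$, Marcinkiewicz's theorem shows that $G$ is of strong type $(p,p)$. This is the assertion, because $\frac{p-1}l=\frac1k$.
\end{proof}

The last lemma sums over scales.

\begin{lemma}\label{sum}
Let $0<q<p$. Suppose that $0\le v_\rho\lesssim w_\rho$ and $w_{2\rho}\ge\sqrt2\,w_\rho$ for all dyadic $\rho$. Then
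$$
\Big(\sum_\rho v_\rho\Big)^p\lesssim\sum_\rho w_\rho^{\,p-q}\,v_\rho^{\,q}.
$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that the sum on the right is $1$. Then $v_\rho\lesssim\min\{w_\rho,\,w_\rho^{-(p-q)/q}\}$. Each interval $[2^n,2^{n+1})$ contains $w_\rho$ for at most two values of $\rho$, so $\sum_\rho v_\rho\lesssim1$.
\end{proof}

\section{Preliminary: curved trapezoids}\label{trapezoids}

Let $P\not\equiv0$ be real analytic near the origin. By the Weierstrass preparation theorem and Puiseux's theorem (see \cite[Chapter 1]{CA00} or \cite{PS97}), for small $x>0$ and small $|y|$ one has
\begin{equation}\label{puiseux}
P(x,y)=V(x,y)\,x^{e}\prod_{\nu=1}^n\big(y-r_\nu(x)\big).
\end{equation}
Here $e,n\ge0$ are integers and $V$ is analytic with $V(0,0)\neq0$. Each $r_\nu$ is a convergent power series in some $x^{1/N}$, with complex coefficients.

\begin{lemma}\label{cut}
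Let $m\ge0$ be rational. There are arbitrarily small $\epsilon,\epsilon'>0$ such that
$$
W=\{(x,y):0<x<\epsilon,\ |y|<\min(x^m,\epsilon')\}
$$
is, up to a null set, a finite disjoint union of curved trapezoids, on each of which
\begin{equation}\label{logder}
|\partial_y^jP|\le C_j\,d^{-j}|P|\qquad\text{for all }j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\epsilon'<1$. The functions $\operatorname{Re}r_\nu(x)$, $\pm x^m$ and $\pm\epsilon'$ are real power series in a common root of $x$. If $\epsilon$ is small, each of their derivatives and pairwise differences is either identically zero or free of zeros on $(0,\epsilon)$. Hence these functions are monotone, and any two of their graphs coincide or are disjoint. The graphs therefore cut $W$ into finitely many curved trapezoids. On each of them $d\le1$ and
$$
|y-r_\nu(x)|\ge|y-\operatorname{Re}r_\nu(x)|\ge d\qquad\text{for all }\nu .
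$$
Applying Leibniz's rule to \eqref{puiseux} gives \eqref{logder}.
\end{proof}

\section{Reduction to a curved trapezoid}\label{reduction}

In this section we assume Proposition \ref{key} and prove Theorem \ref{local}. We take $(x_0,y_0)=(0,0)$. Terms of $S$ that depend on one variable only do not affect $\|T_0\|_p$, so we delete them. Thus $c_{ij}=0$ unless $i,j\ge1$.

\subsection{The estimate on a wedge}

\begin{lemma}\label{wedge}
Let $k\ge1$ and $l\ge2$ be integers, and let $m\ge0$ be rational. Suppose that
\begin{equation}\label{wedgehyp}
|\partial_x\partial_y^lS(x,y)|\gtrsim|x|^{k-1}
\end{equation}
at all points near the origin with $|y|<|x|^m$. If $U$ is small enough, then the operator \eqref{op} with cut-off $\phi\,\Id_{\{|y|<|x|^m\}}$ has norm $\lesssim|\lambda|^{-1/(k+l)}$ on $L^p$, where $p=\frac{k+l}k$.
\end{lemma}

\begin{proof}
By reflection it is enough to consider $x>0$. Apply Lemma \ref{cut} to $P=S''_{xy}$. It suffices to bound the operator $T_\Omega$ with cut-off $\phi\Id_\Omega$, where $\Omega$ is one of the resulting trapezoids. On $\Omega$, by \eqref{logder} and \eqref{wedgehyp},
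$$
|P|\gtrsim d^{\,l-1}|\partial_y^{l-1}P|\gtrsim x^{k-1}d^{\,l-1}.
$$
Substitute $u=|\lambda|x^k$, and put $\Phi(u,y)=\lambda S(x,y)$ and $Hf(u)=T_\Omega f(x)$. In the variables $(u,y)$, $\Omega$ is still a curved trapezoid, with the same $d\le 1$, and
$$
\Phi''_{uy}=\pm\frac{P(x,y)}{k\,x^{k-1}} .
$$
So \eqref{hyp} holds, with amplitude $\phi(x,y)$ and with $K$ independent of $\lambda$. Proposition \ref{key} gives $\|Hf\|_{l+1}\lesssim\|f\|_{l+1}$, and clearly $\|Hf\|_\infty\lesssim\|f\|_1$. By Lemma \ref{lift},
$$
\int_0^\infty|T_\Omega f(x)|^p\,dx=\frac{|\lambda|^{-1/k}}{k}\int_0^\infty|Hf(u)|^p\,u^{\frac1k-1}\,du\lesssim|\lambda|^{-1/k}\|f\|_p^p .
$$
Since $kp=k+l$, the lemma follows.
\end{proof}

\subsection{The vertices}

Let $(k,l)$ be one of the finitely many vertices of $\mathcal N^*(S)$, so that $c_{kl}\ne0$. We claim that
\begin{equation}\label{vertex}
\|T_0\|_{\frac{k+l}k}\lesssim|\lambda|^{-\frac1{k+l}} .
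\end{equation}
Transposing $T_0$ exchanges $x$ with $y$, $k$ with $l$, and $\frac{k+l}k$ with its dual exponent $\frac{k+l}l$. So the claim is symmetric in the two variables.

If $k=l=1$, use Lemma \ref{hor}. If $k=1$ and $l\geq2$, then $\partial_x\partial_y^lS(0,0)\ne0$, and Lemma \ref{wedge} with $m=0$ gives \eqref{vertex}. The case $l=1$, $k\ge2$ follows by transposition.

Now let $k,l\ge2$. Since $(k,l)$ is a vertex, there is a rational $m>0$ such that $i+mj>k+ml$ for every other $(i,j)$ with $c_{ij}\ne0$. Where $|y|<|x|^m$, we have $|x^{i-1}y^{j-l}|\le|x|^{k-1}|x|^{(i+mj)-(k+ml)}$ for $j\ge l$. Differentiating the Taylor series therefore gives, in this region,
$$
\partial_x\partial_y^lS=\big(k\,l!\,c_{kl}+o(1)\big)\,x^{k-1}\qquad\text{as }x\to0 .
$$
So Lemma \ref{wedge} bounds the part of $T_0$ on $|y|<|x|^m$. Up to a null set, the remaining region is $|x|<|y|^{1/m}$. There the same argument applies to the transpose, with $(l,k,1/m)$ in place of $(k,l,m)$. This proves \eqref{vertex}.

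\subsection{Interpolation and sharpness}

Call $(\xi,\eta,\gamma)\in[0,\infty)^3$, with $\xi+\eta>0$, \emph{admissible} if $\|T_0\|_{(\xi+\eta)/\xi}\lesssim|\lambda|^{-\gamma/(\xi+\eta)}$. By the Riesz--Thorin theorem, the admissible triples form a convex cone. This cone contains $(1,0,0)$ and $(0,1,0)$, by the trivial bounds on $L^1$ and $L^\infty$. By \eqref{vertex}, it contains $(k,l,1)$ for every vertex $(k,l)$. Hence it contains $(\xi,\eta,1)$ for all $(\xi,\eta)\in\mathcal N^*(S)$. Taking
$$
(\xi,\eta)=\Big(\frac1{p\alpha},\frac1{p'\alpha}\Big)
$$
gives the upper bound in Theorem \ref{local}. If this point is interior to $\mathcal N^*(S)$, the same bound holds with a slightly larger $\alpha$.

Suppose instead that $(\xi,\eta)$ is not an interior point, and that $\phi(0,0)\ne0$. As $\mathcal N^*(S)\subset[1,\infty)^2$, a supporting or separating line provides $s,t\ge0$ with
$$
si+tj\ge1\quad\text{for all }(i,j)\in\mathcal N^*(S),\qquad s\xi+t\eta\le1,
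$$
where the last inequality is strict if $(\xi,\eta)\notin\mathcal N^*(S)$. (If $\mathcal N^*(S)$ is empty, take $s=t=0$.) On the box $[0,\delta|\lambda|^{-s}]\times[0,\delta|\lambda|^{-t}]$ we have $|\lambda S|\le\sum|c_{ij}|\delta^{i+j}$. So if $\delta$ is small, independently of $\lambda$, then $|e^{i\lambda S}\phi-\phi(0,0)|\le\frac12|\phi(0,0)|$ on this box. Testing $T_0$ against the indicator functions of the two sides gives
$$
\|T_0\|_p\gtrsim|\lambda|^{-\frac sp-\frac t{p'}}=|\lambda|^{-\alpha(s\xi+t\eta)} .
$$
Thus the exponent $\alpha$ is best possible on $\mathcal D^*(S)$, and the estimate fails outside $\mathcal N^*(S)$. It remains to prove Proposition \ref{key}.

\section{The estimate on a curved trapezoid}\label{main}

\subsection{The setup}

Take a smooth $\zeta$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Split $\chi$ into $\chi\,\zeta(\frac{y-a}{b-a})$ and the remainder. Since $d\le b-a$, both parts satisfy \eqref{hyp} with a larger $K$. The reflection $y\mapsto-y$ exchanges the upper and lower boundaries. We may therefore assume that $\chi$ is supported where $y-a\le\frac23(b-a)$. On that set, $d\ge\frac12(y-a)$.

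Choose $\beta\in C_0^\infty((\frac12,2))$ with $\sum_\rho\beta(t/\rho)=1$ for $t>0$. For $x\in I$ and dyadic $\rho$, define
$$
\psi_{x,\rho}(y)=e^{i\Phi(x,y)}\chi(x,y)\,\beta\Big(\frac{y-a(x)}\rho\Big)
$$
for $a(x)<y<b(x)$, and extend it by zero. This is a smooth function of $y$, of size $O(1)$. It is supported in the interval $J_{x,\rho}=(a(x),a(x)+2\rho)$, and $d(x,y)\ge\rho/4$ on its support. It vanishes identically for large $\rho$, because $\Omega$ is bounded. Put
$$
F(x,\rho)=\frac1\rho\Big|\int\psi_{x,\rho}(y)f(y)\,dy\Big|,\qquad\text{so that}\qquad|Tf(x)|\le\sum_\rho\rho\,F(x,\rho).
$$
On the set of pairs $(x,\rho)$ we use the measure $\mu$ defined by
$$
\int G\,d\mu=\sum_\rho\rho^{l+1}\int_IG(x,\rho)\,dx .
$$

\subsection{A weak-type Bessel inequality}

\begin{lemma}\label{kernel}
If $x,x'\in I$ and $\rho'\le\rho$, then
$$
|\langle\psi_{x,\rho},\psi_{x',\rho'}\rangle|\lesssim\rho'\big(1+(\rho')^l|x-x'|\big)^{-2}.
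$$
\end{lemma}

\begin{proof}
The inner product is $\int e^{i\Psi}B\,dy$, where $\Psi(y)=\Phi(x,y)-\Phi(x',y)$. The amplitude $B$ is supported in an interval of length $2\rho'$, and $|B^{(j)}|\lesssim(\rho')^{-j}$ for $j\le2$. This gives the bound $O(\rho')$, so we may assume $x<x'$ or $x>x'$.

Let $y\in\supp B$. The quantities $y-a(t)$ and $b(t)-y$ are monotone in $t$, and both are at least $\rho'/4$ at $t=x$ and at $t=x'$. So the segment from $(x',y)$ to $(x,y)$ lies in $\Omega$, and $d\ge\rho'/4$ along it. In particular, $\Phi''_{xy}$ keeps one sign on this segment. Since
$$
\Psi^{(j+1)}(y)=\int_{x'}^x\partial_y^j\Phi''_{xy}(t,y)\,dt,
$$
the hypotheses \eqref{hyp} yield
$$
|\Psi'(y)|\gtrsim(\rho')^{l-1}|x-x'|,\qquad|\Psi^{(j+1)}(y)|\lesssim(\rho')^{-j}|\Psi'(y)|\quad(j=1,2).
$$
Let $Dg=(ig/\Psi')'$. Two integrations by parts give $\int e^{i\Psi}B=\int e^{i\Psi}D^2B$. Finally, $|D^2B|\lesssim|\rho'\Psi'|^{-2}\lesssim\big((\rho')^l|x-x'|\big)^{-2}$ on $\supp B$.
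\end{proof}

\begin{lemma}\label{bessel}
For all $t>0$, we have $\mu\{F>t\}\lesssim t^{-2}\|f\|_2^2$.
\end{lemma}

\begin{proof}
The set $E=\{F>t\}$ has finite measure, since $I$ is bounded and $\rho$ is bounded on $E$. Choose $\theta(x,\rho)$ of modulus one with $F=\rho^{-1}\theta\int\psi_{x,\rho}f$, and let
$$
h=\int_E\rho^{-1}\theta(x,\rho)\,\psi_{x,\rho}\,d\mu(x,\rho).
$$
Then
$$
t\,\mu(E)\le\int_EF\,d\mu=\int hf\,dy\le\|h\|_2\|f\|_2 .
$$
Expand $\|h\|_2^2$, and use symmetry to restrict to $\rho'\le\rho$. Lemma \ref{kernel} gives
\begin{align*}
\|h\|_2^2&\le2\int_E\frac1\rho\sum_{\rho'\le\rho}(\rho')^l\int_I|\langle\psi_{x,\rho},\psi_{x',\rho'}\rangle|\,dx'\,d\mu(x,\rho)\\
&\lesssim\int_E\frac1\rho\sum_{\rho'\le\rho}\rho'\,d\mu(x,\rho)=2\mu(E).
\end{align*}
Hence $t\,\mu(E)\lesssim\mu(E)^{1/2}\|f\|_2$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $p=l+1\geq 3$ and $q=\frac52$, so that $2<q<p$. For $f\in L^p$, define
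$$
A(x,\rho)=\Big(\frac1{2\rho}\int_{J_{x,\rho}}|f|^2\Big)^{1/2},\qquad
Mf(y)=\sup_{J\ni y}\Big(\frac1{|J|}\int_J|f|^2\Big)^{1/2},
$$
where the supremum is over intervals. By the Cauchy--Schwarz inequality, $F\le C_0A$ for some constant $C_0$.

For fixed $x$, the intervals $J_{x,\rho}$ increase with $\rho$. So $w_\rho=\rho A(x,\rho)$ satisfies $w_{2\rho}\ge\sqrt2\,w_\rho$. Apply Lemma \ref{sum} with $v_\rho=\rho F(x,\rho)$, and integrate in $x$, to obtain
\begin{equation}\label{hedberg}
\int_I|Tf|^p\,dx\lesssim\int_I\sum_\rho\rho^pA^{p-q}F^q\,dx=\int A^{p-q}F^q\,d\mu .
\end{equation}

If $A(x,\rho)>s$, then $J_{x,\rho}\subset\{Mf>s\}$. In that case $F(x,\rho)$ does not change when $f$ is replaced by $f\Id_{\{Mf>s\}}$. Lemma \ref{bessel}, applied to this function, gives
$$
\mu\{A>s,\ F>t\}\lesssim t^{-2}\int_{\{Mf>s\}}|f|^2 .
$$
Since $F\le C_0A$ and $q>2$, it follows that
\begin{align*}
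\int_{\{s<A\le2s\}}A^{p-q}F^q\,d\mu
&\lesssim s^{p-q}\int_0^{2C_0s}t^{q-1}\mu\{A>s,\ F>t\}\,dt\\
&\lesssim s^{p-2}\int_{\{Mf>s\}}|f|^2 .
\end{align*}
Sum over dyadic $s$. By \eqref{hedberg} and H\"older's inequality,
$$
\int_I|Tf|^p\,dx\lesssim\int|f|^2(Mf)^{p-2}\le\|f\|_p^2\,\|Mf\|_p^{p-2}\lesssim\|f\|_p^p .
$$
The last step is the Hardy--Littlewood maximal theorem on $L^{p/2}$, applied to $|f|^2$. This proves Proposition \ref{key}, and with it Theorems \ref{global} and \ref{local}. \qed

\end{document}
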